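\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{A sharp threshold for geometric ergodicity and large deviations\\ of Hamiltonian Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine when Metropolis-adjusted Hamiltonian Monte Carlo (HMC), with $N\ge2$ leapfrog steps and a small step size, is geometrically ergodic for every strongly log-concave target with condition number $\kappa$. This holds if and only if $\kappa<\frac{(N+1)(2N+1)}{(N-1)(2N-1)}$, and then the empirical measures also satisfy a large deviation principle. We construct one smooth target with $\kappa=5$ on which HMC fails to be geometrically ergodic for every step size and every $N\ge2$, and we show that failure also occurs in Bayesian probit regression. Drawing the step size uniformly from an interval $(0,h_0)$ restores geometric ergodicity for all $N$ and $\kappa$.
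\end{abstract}

\section{Introduction}\label{sec:intro}

Much of applied Bayesian computation relies on Markov chain Monte Carlo (MCMC) methods that use the gradient of the target density $\pi\propto e^{-U}$. The two standard examples are the Metropolis-adjusted Langevin algorithm (MALA) \cite{RT96b} and Hamiltonian Monte Carlo (HMC) \cite{DKPR,Neal}. HMC proposes a move by taking $N$ leapfrog steps of size $h$ from a random momentum, and corrects the integration error by a Metropolis-Hastings (MH) step. The case $N=1$ is MALA.

A basic question about any such method is whether it is geometrically ergodic. For reversible chains this property gives a spectral gap, and central limit theorems for all square-integrable observables. The usual test class consists of the strongly log-concave targets, for which $mI\preceq\nabla^2U\preceq LI$; the ratio $\kappa=L/m$ is the condition number. On this class, MALA with a small step size is geometrically ergodic \cite{DM22}, and explicit spectral gaps are known \cite{LT26,Qin26}. Idealised versions of HMC, which follow the exact Hamiltonian flow, also converge geometrically \cite{BS17,MS21,CV22}.

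For HMC itself the available results require more. In \cite{LBBG} Livingstone, Betancourt, Byrne and Girolami prove geometric ergodicity when $N$ is random, equals one with positive probability, and an ``inwards acceptance'' property is assumed. For one-dimensional tails $e^{-\alpha|x|^\beta}$ they find that HMC and MALA are geometrically ergodic in the same cases. In \cite{DMS} Durmus, Moulines and Saksman verify inwards acceptance under conditions modelled on homogeneous potentials and their perturbations. They also give numerical evidence that the conditions of \cite{BS17} for the exact flow do not suffice for HMC. In \cite{DGKSV,GKGDT} conditions similar to those of \cite{DMS} are used for the No-U-Turn Sampler. Mixing time bounds such as \cite{CDWY} do apply to general smooth strongly log-concave targets, but they discard a small part of the space and tune $h$ to the tolerance. To our knowledge, it has remained open whether HMC with a fixed $N\ge2$ and a small step size is geometrically ergodic on this class.

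Our approach comes from the study of large deviations for MCMC. In \cite{MN24} Milinanni and Nyquist prove a large deviation principle (LDP) for the empirical measures of MH chains, under a Lyapunov condition. In \cite{MN} they split that condition into two limits at infinity, one for the rejection probability and one for the accepted moves. For MALA they then decide the first limit by freezing the Gaussian noise, letting the state tend to infinity, and finding the sign of the leading term of the logarithmic Hastings ratio. They do not consider HMC.

In this work we apply their idea to HMC and settle the question above. The leading term is now the energy error of a leapfrog trajectory started at rest, and it controls both limits at once. Maximising it over the class of targets produces the threshold
\begin{equation}\label{eq:kappaN}
\kappa_N=\frac{(N+1)(2N+1)}{(N-1)(2N-1)},\qquad N\ge2 .
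\end{equation}
Thus $\kappa_2=5$, $\kappa_3=14/5$, and $\kappa_N$ decreases to $1$.

The main results are Theorems \ref{thm:pos} and \ref{thm:neg}. If $\kappa<\kappa_N$, then HMC with a small step size is geometrically ergodic for every target in the class, and an LDP holds. If $\kappa\ge\kappa_N$, there is a smooth target for which both properties fail at all small step sizes. For $\kappa\ge5$, one target defeats every $h>0$ and every $N\ge2$. Theorem \ref{thm:probit} shows that geometric ergodicity also fails, at arbitrarily small step sizes, for a probit posterior with one observation. Finally, Theorems \ref{thm:jitter} and \ref{thm:randomN} treat random tunings. A uniformly distributed step size always gives geometric ergodicity, whereas for a random number of steps the threshold is that of the smallest possible value.

Section \ref{sec:prelim} fixes notation and recalls HMC and the LDP of \cite{MN24}. Section \ref{sec:crit} reduces our questions to the sign of the energy error at rest. The main results are stated in Section \ref{sec:main} and compared with earlier work in Section \ref{sec:disc}. Their proofs are in Section \ref{sec:proofs}, except for the construction of the extremal potentials, which is in the Appendix.

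\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}\label{sec:notation}

Throughout, $0<m\le L$, $\kappa=L/m$, and $Z$ is a standard Gaussian vector in $\R^d$. We write $\cU_d(m,L)$ for the set of $U\in C^2(\R^d)$ with $mI\preceq\nabla^2U\preceq LI$, and the target is $\pi\propto e^{-U}$. We call $U$ \emph{normalised} if $U(0)=0$ and $\nabla U(0)=0$. This can be arranged by a translation and by adding a constant, and it gives $m|x|\le|\nabla U(x)|\le L|x|$. In dimension one we also use the larger class $\cW(m,L)$ of functions $W\in C^1(\R)$ such that $W'$ is Lipschitz and $m\le W''\le L$ almost everywhere.

A Markov kernel $K$ with invariant law $\pi$ is \emph{geometrically ergodic} if there are $\rho<1$ and a finite function $C$ such that
\[
\|K^n(x,\cdot)-\pi\|_{TV}\le C(x)\rho^n\qquad\text{for all $n$ and $\pi$-almost every $x$.}
\]
We use the following form of the drift criterion \cite[Chapters 15--16]{MT}. Suppose that $K(x,dy)\ge k(x,y)\,dy$, with $k$ bounded away from zero on compact sets. Suppose also that, for some continuous $V\ge1$,
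\begin{equation}\label{eq:drift}
\sup_x\frac{KV(x)}{V(x)}<\infty,\qquad\limsup_{|x|\to\infty}\frac{KV(x)}{V(x)}<1 .
\end{equation}
Then $K$ is geometrically ergodic, and the bound holds for every $x$, with $C$ a multiple of $V$.

\subsection{The Hamiltonian Monte Carlo algorithm}

A \emph{tuning} is a pair $(h,N)\in(0,\infty)\times\mathbb N$, and $T=Nh$ is its integration time. From $(x_0,p_0)=(x,p)$, the leapfrog iterates are
\[
x_{k+1}=x_k+hp_k-\tfrac{h^2}{2}g_k,\qquad p_{k+1}=p_k-\tfrac h2(g_k+g_{k+1}),\qquad g_k=\nabla U(x_k).
\]
The map $(x,p)\mapsto(x_N,-p_N)$ is a volume-preserving involution; see \cite{BS18}. Summing the recursion gives
\begin{equation}\label{eq:pos}
x_k=x+khp-\frac{kh^2}{2}g_0-h^2\sum_{j=1}^{k-1}(k-j)g_j .
\end{equation}
We write $\delta_k=x_{k+1}-x_k$. When $p=0$,
\begin{equation}\label{eq:rest}
\delta_k=-\frac{h^2}{2}\,(g_0+2g_1+\dots+2g_k).
\end{equation}
For $U(x)=\sigma x^2/2$ on $\R$ with $h^2\sigma\le4$, the orbit of $(1,0)$ is
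\begin{equation}\label{eq:harm}
x_k=\cos k\theta,\qquad p_k=-\frac{\sin\theta}{h}\sin k\theta,\qquad\theta=\theta(\sigma):=2\arcsin\frac{h\sqrt\sigma}{2}.
\end{equation}

Let $H(x,p)=U(x)+|p|^2/2$. The \emph{energy error} and the \emph{energy error at rest} are
\[
\Delta(x,p)=H(x_N,p_N)-H(x,p),\qquad\cE(x)=\Delta(x,0).
\]
These definitions make sense for any $C^1$ potential. We write $\Delta^U$ or $\cE^U_{h,N}$ when the potential or the tuning must be shown. Since $p_k=\delta_k/h+hg_k/2$ and $p_{k+1}=\delta_k/h-hg_{k+1}/2$, we have the standard identity
\begin{equation}\label{eq:energy}
\Delta=\sum_{k=0}^{N-1}D_k+\frac{h^2}{8}\bigl(|g_N|^2-|g_0|^2\bigr),\qquad D_k=U(x_{k+1})-U(x_k)-\tfrac12\langle g_k+g_{k+1},\delta_k\rangle .
\end{equation}
For potentials in $\cU_d(m,L)$ or $\cW(m,L)$, Taylor's formula gives
\begin{equation}\label{eq:D}
D_k=\int_0^1\bigl(\tfrac12-s\bigr)\bigl\langle\delta_k,\nabla^2U(x_k+s\delta_k)\delta_k\bigr\rangle\,ds .
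\end{equation}

\subsubsection{The transition kernel}

From the state $x$, HMC draws $p=Z$ and moves to $x_N$ with probability $\min\{1,e^{-\Delta(x,Z)}\}$. Otherwise it stays at $x$. The resulting kernel $K_{h,N}$ is reversible with respect to $\pi$. If the tuning is drawn from a law $\nu$, independently at each iteration, the kernel is $K_\nu=\int K_{h,N}\,d\nu$. In both cases $r(x)$ denotes the probability of a rejection at $x$.

\subsection{Large deviations for the empirical measures of MH chains}

Let $\hat\pi_n=\frac1n\sum_{i=0}^{n-1}\delta_{X_i}$ be the empirical measures of a Markov chain $\{X_i\}$. They satisfy an \emph{LDP} with rate function $I$ if $I$ has weakly compact sub-level sets and
\[
\liminf_{n\to\infty}\frac1n\log\mathbb P(\hat\pi_n\in O)\ge-\inf_OI,\qquad\limsup_{n\to\infty}\frac1n\log\mathbb P(\hat\pi_n\in F)\le-\inf_FI
\]
for all weakly open $O$ and weakly closed $F$. The MH kernel with proposal density $J(y|x)$ is
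\begin{equation}\label{eq:MH}
K(x,dy)=a(x,y)\,dy+r(x)\delta_x(dy),\qquad a(x,y)=\min\Bigl\{1,\frac{\pi(y)J(x|y)}{\pi(x)J(y|x)}\Bigr\}J(y|x).
\end{equation}

\begin{theorem}[Milinanni and Nyquist {\cite[Theorem 4.1]{MN24}}]\label{thm:MN}
Let $K$ be the MH kernel \eqref{eq:MH} on $\R^d$, where $\pi$ is positive and continuous, and $J$ is positive, bounded and jointly continuous. Suppose that there is a locally bounded $\Lambda\ge0$ such that $\Lambda-\log K(e^\Lambda)$ is bounded below and has relatively compact sub-level sets. Then the empirical measures satisfy an LDP with rate function
\begin{equation}\label{eq:rate}
I(\mu)=\inf_\gamma R(\gamma\,\|\,\mu\otimes K).
\end{equation}
Here $R$ is relative entropy, and $\gamma$ ranges over the laws on $\R^d\times\R^d$ with both marginals equal to $\mu$.
\end{theorem}

\section{Asymptotic criteria in terms of the energy error at rest}\label{sec:crit}

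By \cite[Lemma 1]{MN}, the compactness requirement in Theorem \ref{thm:MN} is equivalent to the two limits
\begin{equation}\label{eq:two}
r(x)\to0,\qquad\int e^{\Lambda(y)-\Lambda(x)}a(x,y)\,dy\to0\qquad(|x|\to\infty).
\end{equation}
In this section we show that a negative energy error at rest yields both limits, with $\Lambda$ a multiple of $U$, and that a positive one drives $r$ to one. We first check that HMC has the form \eqref{eq:MH} when $T$ is small. The invertibility used here is also proved in \cite[Theorem 1]{DMS}, under a similar restriction.

\begin{lemma}\label{lem:density}
Let $U\in\cU_d(m,L)$, and suppose that $N=1$ or $LT^2\le1$. Then $K_{h,N}$ is an MH kernel whose proposal density is positive, bounded and jointly continuous.
\end{lemma}

\begin{proof}
Let $M_k=\partial x_k/\partial p$, so that $M_1=hI$. If $2\le k\le N$ and $\|M_j\|\le2jh$ for $j<k$, then \eqref{eq:pos} gives
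\[
\|M_k-khI\|\le2Lh^3\sum_{j<k}j(k-j)\le Lh^3k^3/3\le kh/3 .
\]
By induction, $p\mapsto x_N/T$ is the identity plus a $\frac13$-Lipschitz map. Hence $\Gamma(x,p)=(x,x_N)$ is a $C^1$ diffeomorphism of $\R^{2d}$. Write $\Gamma^{-1}(x,y)=(x,p(x,y))$, and let $\jmath(x,y)$ be the absolute value of its Jacobian determinant. It is continuous, and $0<\jmath\le(3/(2T))^d$. The proposal density is a constant multiple of $e^{-|p(x,y)|^2/2}\jmath(x,y)$, so it has the stated properties.

The involution $(x,p)\mapsto(x_N,-p_N)$ maps $\Gamma^{-1}(x,y)$ to $\Gamma^{-1}(y,x)$ and preserves volume. Therefore $p(y,x)=-p_N$ and $\jmath(y,x)=\jmath(x,y)$. The ratio in \eqref{eq:MH} thus equals $e^{-\Delta}$.
\end{proof}

The next lemma uses a negative power of $\pi$ as Lyapunov function, as is done for the random walk sampler in \cite{RT96a}.

\begin{lemma}\label{lem:pos}
Let $U\in\cU_d(m,L)$, let $\nu$ be a law on tunings, and let $\Theta$ be a bounded set of tunings, each with $N=1$ or $LT^2\le1$. Suppose that there are $c,\eta>0$ such that, for all large $|x|$,
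\begin{equation}\label{eq:good}
\nu\bigl\{(h,N)\in\Theta:\ \cE_{h,N}(x)\le-c|\nabla U(x)|^2\bigr\}\ge\eta .
\end{equation}
Then $K_\nu$ is geometrically ergodic. If $\nu$ is a point mass, the empirical measures also satisfy an LDP with rate function \eqref{eq:rate}.
\end{lemma}

\begin{proof}
Normalise $U$, fix $\vartheta\in(0,1)$, and set $V=e^{\vartheta U}$. By the definition of $\Delta$,
\[
U(x_N)-U(x)\le\Delta(x,p)+|p|^2/2 .
\]
Consider $\psi(t)=e^{\vartheta t}\min\{1,e^{-t}\}+1-\min\{1,e^{-t}\}$, whose two parts correspond to acceptance and rejection. For $t\le0$ it equals $e^{\vartheta t}$. For $t>0$ it is at most $1+\vartheta$, because $e^{\vartheta t}-1\le\vartheta(e^t-1)$. Hence, for every tuning,
\begin{equation}\label{eq:KV}
\frac{K_{h,N}V(x)}{V(x)}\le(1+\vartheta)\,\E\Bigl[e^{\vartheta|Z|^2/2}\min\{1,e^{\vartheta\Delta(x,Z)}\}\Bigr]\le(1+\vartheta)(1-\vartheta)^{-d/2}.
\end{equation}

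For tunings in $\Theta$, the maps $(x,p)\mapsto(x_N,p_N)$ fix the origin and share a Lipschitz constant. Since $\nabla H$ grows linearly, there is a constant $C$ with $\Delta(x,p)\le\cE(x)+C|p|(|x|+|p|)$ on $\Theta$. For the tunings counted in \eqref{eq:good} this gives
\[
\Delta(x,Z)\le-cm^2|x|^2+C|Z|(|x|+|Z|).
\]
For fixed $Z$, the right-hand side tends to $-\infty$ as $|x|\to\infty$. By dominated convergence, the middle expression in \eqref{eq:KV} tends to zero, uniformly over these tunings. Therefore
\[
\limsup_{|x|\to\infty}\frac{K_\nu V(x)}{V(x)}\le(1-\eta)(1+\vartheta)(1-\vartheta)^{-d/2},
\]
and \eqref{eq:drift} holds for small $\vartheta$. By Lemma \ref{lem:density} and Fatou's lemma, $k=\int_\Theta a_{h,N}\,d\nu$ is positive and lower semi-continuous, hence bounded away from zero on compact sets. Geometric ergodicity follows.

If $\nu$ is a point mass, we may take $\eta=1$. Then $K_\nu V/V$ is bounded and tends to zero; in particular, both limits in \eqref{eq:two} hold for $\Lambda=\vartheta U$. Theorem \ref{thm:MN} now applies.
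\end{proof}

We turn to the opposite sign. Call the kernel \emph{sticky} if there are $c>0$ and points $z_j$ with $|z_j|\to\infty$ such that
\[
r(x)\ge1-e^{-c|z_j|^2}\qquad\text{on }B_j=\{x:|x-z_j|\le1\}.
\]
The first conclusion below is a case of the classical criterion \cite[Theorem 5.1]{RT96a}.

\begin{lemma}\label{lem:sticky}
Let $U\in\cU_d(m,L)$ and suppose that $K=K_\nu$ is sticky.
\begin{enumerate}
\item[i)] $K$ is not geometrically ergodic, and it has no spectral gap in $L^2(\pi)$.
\item[ii)] For some $b<\infty$, $\int\|K^n(x,\cdot)-\pi\|_{TV}\,\pi(dx)\ge n^{-b}$ for infinitely many $n$.
\item[iii)] If the law of $X_1$ charges every ball, the empirical measures satisfy no LDP. This covers a stationary start, and every start when Lemma \ref{lem:density} applies.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi$ has no atoms, $\|K^n(x,\cdot)-\pi\|_{TV}\ge r(x)^n$. Geometric ergodicity would therefore force $r\le\rho<1$ almost everywhere. Moreover, the stationary flow out of $B_j$ is at most $e^{-c|z_j|^2}\pi(B_j)$, which excludes a gap. This proves i).

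For ii), note that $\pi(B_j)\ge e^{-C|z_j|^2}$ for some $C$ and all large $j$. With $n_j=\lfloor e^{c|z_j|^2}/2\rfloor$ we have $r^{n_j}\ge1/2$ on $B_j$. Thus $b=2C/c$ works.

For iii), the set $F_j=\{\mu:\mu(\bigcup_{i\ge j}B_i)\ge1/2\}$ is weakly closed. For $i\ge j$ and $n\ge2$,
\[
\mathbb P(\hat\pi_n\in F_j)\ge\mathbb P(X_1\in B_i)\bigl(1-e^{-c|z_i|^2}\bigr)^n .
\]
An LDP would give $\inf_{F_j}I=0$ for all $j$. Then $\{I\le1\}$ is not tight, and so not compact.
\end{proof}

For $R>0$ put $U_R(x)=R^{-2}U(Rx)$. We call $W\in C^1(\R^d)$ a \emph{scaling limit} of $U$ if, along some sequence $R_j\to\infty$, both $U_{R_j}\to W$ and $\nabla U_{R_j}\to\nabla W$ locally uniformly. Rescaling of this kind is familiar from fluid limits for MCMC \cite{FMMP}.

\begin{lemma}\label{lem:neg}
Let $W$ be a scaling limit of $U\in\cU_d(m,L)$, and let $\nu$ have finite support. If there is a point $\xi$ with $\cE^W_{h,N}(\xi)>0$ for every $(h,N)$ in the support of $\nu$, then $K_\nu$ is sticky.
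\end{lemma}

\begin{proof}
We have $\nabla W(0)=0$, so $\xi\ne0$. By continuity there is $\eta>0$ such that, for each of the tunings, $\Delta^W(x,p)\ge2\eta$ whenever $|x-\xi|\le\eta$ and $|p|\le\eta$. The leapfrog recursion shows that
\[
\Delta^U(Rx,Rp)=R^2\Delta^{U_R}(x,p),
\]
and that $\Delta^{U_{R_j}}\to\Delta^W$ locally uniformly. Hence, for large $j$ and $|x-R_j\xi|\le1$,
\[
1-r(x)\le e^{-\eta R_j^2}+\mathbb P(|Z|>\eta R_j).
\]
The Gaussian tail bound gives the claim, with $z_j=R_j\xi$ for large $j$.
\end{proof}

\section{Main results}\label{sec:main}

We treat fixed tunings in Section \ref{sec:fixed}, a probit model in Section \ref{sec:probit}, and random tunings in Section \ref{sec:random}. Each theorem follows from the criteria of Section \ref{sec:crit} and a statement about the energy error at rest. The proofs of those statements are deferred to Section \ref{sec:proofs} and the Appendix.

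\subsection{HMC with a fixed tuning}\label{sec:fixed}

Recall $\kappa_N$ from \eqref{eq:kappaN}, and that $T=Nh$.

\begin{theorem}\label{thm:pos}
Let $d\ge1$ and $U\in\cU_d(m,L)$. Assume one of the following:
\begin{enumerate}
\item[i)] $N=1$ and $Lh^2<4$;
\item[ii)] $N\ge2$, $\kappa<\kappa_N$ and $LT^2\le\dfrac{\kappa_N-\kappa}{20(\kappa_N-1)}$;
\item[iii)] $U\in C^3$, $\limsup_{|x|\to\infty}|x|\,\|\nabla^3U(x)\|<M<\infty$ and $LT^2\le\dfrac{m}{8(L+M)}$.
\end{enumerate}
Then $K_{h,N}$ is geometrically ergodic, and the empirical measures satisfy an LDP with rate function \eqref{eq:rate}.
\end{theorem}

This follows from Lemma \ref{lem:pos} and the next proposition.

\begin{proposition}\label{prop:pos}
In each case of Theorem \ref{thm:pos} there is $c>0$ such that $\cE(x)\le-c|\nabla U(x)|^2$ for all large $|x|$.
\end{proposition}

The threshold in ii) and the decay rate in iii) are both sharp. To state this, let
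\[
h_N=\frac{2}{\sqrt L}\sin\frac{\pi}{2N}.
\]
This is the smallest step size at which $N$ steps make half a period for some Gaussian target in the class. For $N\ge2$, the range $h\le h_N$ contains all tunings with $LT^2\le8$.

\begin{theorem}\label{thm:neg}
Let $d\ge1$ and $0<m<L$. There is a $C^\infty$ potential $U_*\in\cU_d(m,L)$, with bounded derivatives of every order $\ge2$, for which $K_{h,N}$ is sticky whenever $N\ge2$ and one of the following holds:
\begin{enumerate}
\item[i)] $\kappa\ge\kappa_N$ and $0<h\le h_N$;
\item[ii)] $\kappa\ge5$ and $h>0$ is arbitrary.
\end{enumerate}
In particular, none of these kernels is geometrically ergodic. If $d=1$ and $\omega$ is any positive function with $\omega(t)\to\infty$ as $t\to\infty$, then $U_*$ can be chosen with $|x|\,|U_*'''(x)|\le\omega(|x|)$.
\end{theorem}

The potential $U_*$ does not depend on the tuning. It is provided by the first of the following two propositions.

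\begin{proposition}\label{prop:universal}
There is $U_*\in\cU_1(m,L)$, with the regularity stated in Theorem \ref{thm:neg}, that has every normalised $W\in\cW(m,L)$ as a scaling limit.
\end{proposition}

\begin{proposition}\label{prop:profile}
Let $N\ge2$. In each case of Theorem \ref{thm:neg} there are $W\in\cW(m,L)$ and $\xi\in\R$ with $\cE^W_{h,N}(\xi)>0$. Moreover, if $2\le N_0\le N_1$, $\kappa\ge\kappa_{N_0}$ and $L(N_1h)^2\le3$, then one pair $(W,\xi)$ serves for all $N_0\le N\le N_1$.
\end{proposition}

Normalising $W$, and translating $\xi$ with it, does not change the energy error. Lemma \ref{lem:neg} therefore gives Theorem \ref{thm:neg} for $d=1$. For $d\ge2$, use the potential $U_*(x)+\frac m2|x'|^2$ on $\R\times\R^{d-1}$ and the starting point $(\xi,0)$.

\subsection{HMC for probit regression}\label{sec:probit}

Failure does not require a specially constructed potential. Let $\Phi$ be the standard normal distribution function, let $A=\operatorname{diag}(1,4)$ and $\zeta=(1,1)$, and consider
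\begin{equation}\label{eq:probit}
\pi(x)\propto\exp\bigl(-\tfrac12\langle x,Ax\rangle\bigr)\,\Phi\bigl(\sqrt2\,\langle\zeta,x\rangle\bigr),\qquad x\in\R^2 .
\end{equation}
This is the posterior of a probit regression with a Gaussian prior and one observation.

\begin{theorem}\label{thm:probit}
For the target \eqref{eq:probit}, MALA is geometrically ergodic whenever $h^2<4/7$. There is $h_0>0$ such that $K_{h,N}$ is sticky, and hence not geometrically ergodic, whenever $h<h_0$ and $2\le Nh\le5/2$.
\end{theorem}

This is a consequence of Theorem \ref{thm:pos}, Lemma \ref{lem:neg} and the following result.

\begin{proposition}\label{prop:probit}
The potential of \eqref{eq:probit} lies in $\cU_2(1,7)$ and has the scaling limit
\[
W(x)=\tfrac12\langle x,Ax\rangle+\min\{\langle\zeta,x\rangle,0\}^2 .
\]
For every sufficiently small $h$ there is $\xi$ such that $\cE^W_{h,N}(\xi)>0$ whenever $2\le Nh\le5/2$.
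\end{proposition}

\subsection{HMC with a random tuning}\label{sec:random}

\begin{theorem}\label{thm:jitter}
Fix $N\ge1$, and draw $h$ from a density that is bounded away from zero on some interval $(0,h_0)$. Then $K_\nu$ is geometrically ergodic for all $d$, $m$, $L$ and all $U\in\cU_d(m,L)$.
\end{theorem}

Indeed, the next proposition verifies \eqref{eq:good} with $\Theta=[h_-,h_+]\times\{N\}$, for a small $h_+<h_0$.

\begin{proposition}\label{prop:jitter}
Let $U\in\cU_d(m,L)$, $N\ge1$ and $L(Nh_+)^2\le1$. There are $h_-\in(0,h_+)$ and $c,\eta>0$ such that, for every $x$, the set
\[
\bigl\{h\in[h_-,h_+]:\ \cE_{h,N}(x)\le-c|\nabla U(x)|^2\bigr\}
\]
has Lebesgue measure at least $\eta$.
\end{proposition}

\begin{theorem}\label{thm:randomN}
Fix $h$, and draw $N$ from a finitely supported law with smallest value $N_0$ and largest value $N_1$.
\begin{enumerate}
\item[i)] If $(h,N_0)$ satisfies i) or ii) of Theorem \ref{thm:pos}, then $K_\nu$ is geometrically ergodic for every $U\in\cU_d(m,L)$.
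\item[ii)] If $N_0\ge2$, $\kappa\ge\kappa_{N_0}$ and $L(N_1h)^2\le3$, then $K_\nu$ is sticky for the potential $U_*$.
\end{enumerate}
\end{theorem}

Part i) follows from Proposition \ref{prop:pos} and Lemma \ref{lem:pos} with $\Theta=\{(h,N_0)\}$. Part ii) follows from Propositions \ref{prop:universal} and \ref{prop:profile} and Lemma \ref{lem:neg}.

\section{HMC, MALA and geometric ergodicity: Summary and discussion}\label{sec:disc}

Table \ref{tab} collects the results of Section \ref{sec:main}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcc}
\toprule
Tuning & Targets & Geometric ergodicity & LDP\\
\midrule
$N=1$, $Lh^2<4$ & any $\kappa$ & yes & yes\\
$N\ge2$, $T$ small & $\kappa<\kappa_N$ & yes & yes\\
$N\ge2$, $T$ small & $\nabla^3U=O(1/|x|)$ & yes & yes\\
$N\ge2$, $h\le h_N$ & $\kappa\ge\kappa_N$ & no & no\\
$N\ge2$, any $h$ & $\kappa\ge5$ & no & no\\
$h$ small, $2\le T\le5/2$ & probit model \eqref{eq:probit} & no & no\\
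\midrule
any $N$, $h$ uniform on $(0,h_0)$ & any $\kappa$ & yes & not treated\\
$N$ random, $h$ small & $N_0=1$ or $\kappa<\kappa_{N_0}$ & yes & not treated\\
$N$ random, $h$ small & $N_0\ge2$ and $\kappa\ge\kappa_{N_0}$ & no & no\\
\bottomrule
\end{tabular}
\caption{Results for potentials in $\cU_d(m,L)$. ``Yes'' refers to all the targets described, and ``no'' to at least one. Failure of the LDP is meant as in Lemma \ref{lem:sticky}.}\label{tab}
\end{table}

The threshold has a simple origin. To leading order, the curvature met at fraction $s$ of step $k$ enters the energy error at rest with the weight $(2k+1)(k-(2k+1)s)$. The positive part of this weight has mass $k^2/2$, and the negative part has mass $(k+1)^2/2$. Accordingly, $\kappa_N$ is the ratio of $1^2+\dots+N^2$ to $1^2+\dots+(N-1)^2$. For MALA only $k=0$ occurs, and there is no positive part. Geometric ergodicity of MALA for small steps is known \cite{DM22,LT26,Qin26}, and we include the case $N=1$ for comparison. For isotropic Gaussian targets, the condition $Lh^2<4$ and the LDP are those of \cite{MN}.

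For potentials of quadratic growth, the conditions of \cite{DMS} require either a perturbation of a quadratic form or a third derivative of order $1/|x|$. Case iii) of Theorem \ref{thm:pos} is a variant of their result, with an explicit bound that involves the tuning only through $T$. Theorem \ref{thm:neg} shows that $1/|x|$ cannot be replaced by $\omega(|x|)/|x|$ for any $\omega\to\infty$. It also proves, on a different target, the separation between HMC and the exact flow that was observed numerically in \cite{DMS}. Indeed, fix any $\kappa>1$ and $T<\pi/\sqrt L$, and put $h=T/N$. Then HMC for $U_*$ is not geometrically ergodic for any large $N$, however accurate the integration becomes.

The assumption $\mathbb P(N=1)>0$ was introduced in \cite{LBBG} to obtain irreducibility. That mixing in a Langevin step passes on geometric ergodicity is known \cite{BRL}. Theorem \ref{thm:randomN} adds the converse: for bounded $N$ and small $h$, this assumption is necessary if all condition numbers are to be covered. Random step sizes are recommended in \cite{Neal}. In \cite{GLR} they are shown to inherit spectral gaps from fixed step sizes, and in \cite{Qin26} to improve the gap of MALA. Theorem \ref{thm:jitter} cannot be obtained by inheritance, since for $U_*$ with $\kappa\ge5$ and $N\ge2$ no fixed step size has a gap.

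Other negative results for HMC on this class are quantitative. The lower bounds of \cite{LST} concern the dependence on dimension and condition number, and the examples of \cite{BR26} have low acceptance after many leapfrog steps. The obstruction found here is present in dimension one, with two arbitrarily short steps. It lives far in the tails, so it is consistent with bounds such as \cite{CDWY}. Our positive results do not give explicit rates. We have also not classified all fixed tunings when $\kappa<5$: this leaves long integration times for $\kappa<\kappa_N$, and $h>h_N$ for $\kappa_N\le\kappa<5$.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs for HMC with a fixed tuning}

We begin with estimates for the orbit of $(x,0)$ when $U\in\cU_d(m,L)$ and $\tau:=LT^2\le1$. Let $G=\max_{k\le N}|g_k-g_0|$. By \eqref{eq:rest}, $|x_k-x|\le\frac{T^2}{2}(|g_0|+G)$ for $k\le N$. Thus $G\le\frac\tau2(|g_0|+G)$, and so
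\begin{equation}\label{eq:close}
|g_k-g_0|\le\tau|g_0|,\qquad|x_k-x|\le T^2|g_0|\qquad(k\le N).
\end{equation}
Put
\[
u=\frac{h^2}{2}g_0,\qquad v_k=-\frac{\delta_k}{2k+1},\qquad\tilde v_k=\frac{h^2}{4}(g_k+g_{k+1}),\qquad q_k(s)=\langle v_k,\nabla^2U(x_k+s\delta_k)v_k\rangle .
\]
Both $v_k$ and $\tilde v_k$ are averages of the vectors $h^2g_j/2$, so they lie within $\tau|u|$ of $u$. Hence
\begin{align*}
\frac{h^2}{8}\bigl(|g_{k+1}|^2-|g_k|^2\bigr)&=-\frac{2k+1}{2}\int_0^1\langle\tilde v_k,\nabla^2U(x_k+s\delta_k)v_k\rangle\,ds\\
&\le-\frac{2k+1}{2}\int_0^1q_k(s)\,ds+(2k+1)L\tau(1+\tau)|u|^2 .
\end{align*}
Summing over $k$ in \eqref{eq:energy},
\begin{equation}\label{eq:master}
\cE(x)\le\sum_{k=0}^{N-1}\Bigl[D_k-\frac{2k+1}{2}\int_0^1q_k(s)\,ds\Bigr]+L\tau(1+\tau)N^2|u|^2 .
\end{equation}
We also introduce
\begin{equation}\label{eq:w}
w_k=Lk^2-m(k+1)^2,\qquad S_n=\sum_{k=0}^{n-1}w_k=(L-m)\sum_{k=0}^{n-1}k^2-mn^2 .
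\end{equation}
Since $\kappa_N-1=N^2/\sum_{k<N}k^2$ for $N\ge2$, we have
\begin{equation}\label{eq:S}
S_N=-m\gamma N^2,\qquad\gamma:=\frac{\kappa_N-\kappa}{\kappa_N-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
\emph{Case i).} Here $\delta_0=-h^2g_0/2$, and \eqref{eq:energy} can be rearranged as
\[
\cE(x)=-\bigl[U(x_0)-U(x_1)-\langle g_1,x_0-x_1\rangle\bigr]+\frac{h^2}{8}|g_1-g_0|^2 .
\]
For a convex function with $L$-Lipschitz gradient, the bracket is at least $|g_1-g_0|^2/(2L)$ \cite[Theorem 2.1.5]{Nes}. Strong convexity gives $|g_1-g_0|\ge mh^2|g_0|/2$. Since $h^2/8<1/(2L)$, the claim follows.

\emph{Case ii).} Now $0<\gamma\le1$, $\tau\le\gamma/20$ and $L\le5m$. By \eqref{eq:D}, the bracket in \eqref{eq:master} equals
\[
\int_0^1(2k+1)\bigl(k-(2k+1)s\bigr)q_k(s)\,ds .
\]
The positive and negative parts of the weight have integrals $k^2/2$ and $(k+1)^2/2$, and $m|v_k|^2\le q_k\le L|v_k|^2$. The bracket is therefore at most $w_k|v_k|^2/2$. Next, $\bigl||v_k|^2-|u|^2\bigr|\le\tau(2+\tau)|u|^2$. Since $S_N<0$, we also have
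\[
\sum_{k<N}|w_k|\le(L-m)\sum_{k<N}k^2+mN^2\le2mN^2 .
\]
Together with \eqref{eq:S}, these bounds give
\[
\cE(x)\le mN^2|u|^2\Bigl[-\frac\gamma2+\tau(2+\tau)+5\tau(1+\tau)\Bigr]\le-\frac{m\gamma}{8}N^2|u|^2 .
\]

\emph{Case iii).} Normalise $U$; this does not affect the hypothesis. We have $\tau\le1/8$. By \eqref{eq:close}, the segments $[x_k,x_{k+1}]$ stay within $\tau|x|$ of $x$. For large $|x|$, it follows that $\|\nabla^3U\|\le2M/|x|$ on them. The error bound for the trapezoidal rule then gives $|D_k|\le M|\delta_k|^3/(6|x|)$. Now use $|\delta_k|\le2(2k+1)|u|$, $\sum_{k<N}(2k+1)^3\le2N^4$ and $|u|\le Lh^2|x|/2$, to get $\sum_k|D_k|\le\frac43M\tau N^2|u|^2$. By \eqref{eq:master},
\[
\cE(x)\le N^2|u|^2\Bigl[\frac43M\tau+L\tau(1+\tau)-\frac m2(1-\tau)^2\Bigr]\le N^2|u|^2\Bigl[\frac m6-\frac{49m}{128}\Bigr]\le-\frac m5N^2|u|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:universal}]
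By separability, there are $f_j\in C_c^\infty(\R\setminus\{0\})$, with $0\le f_j\le L-m$, such that every measurable $f:\R\to[0,L-m]$ is the $L^1_{\rm loc}$ limit of a subsequence. Choose $n_j\ge j$ so that $f_j$ is supported in $\{1/n_j\le|x|\le n_j\}$. Then choose $R_j$ inductively, so large that
\begin{itemize}
\item the sets $A_j=\{R_j/n_j\le|x|\le R_jn_j\}$ are disjoint and $R_j/n_j\ge j$;
\item $R_j^{-i}\|f_j^{(i)}\|_\infty\le1$ for $1\le i\le j$;
\item $n_j\|f_j'\|_\infty\le\omega(|x|)$ for $x\in A_j$.
\end{itemize}
Let $U_*$ be the normalised function with
\[
U_*''(x)=m+\sum_jf_j(x/R_j).
\]
The first condition shows that $U_*$ is smooth and belongs to $\cU_1(m,L)$. The second shows that its higher derivatives are bounded, and the third that $|x|\,|U_*'''(x)|\le\omega(|x|)$.

The rescaled potential $(U_*)_{R_j}$ is normalised. Its second derivative lies in $[m,L]$, and equals $m+f_j$ on $\{1/n_j\le|x|\le n_j\}$. Given a normalised $W\in\cW(m,L)$, take a subsequence along which $f_j\to W''-m$ in $L^1_{\rm loc}$. Along it, $(U_*)_{R_j}''\to W''$ in $L^1_{\rm loc}$. Integrating twice shows that $W$ is a scaling limit.
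\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
We combine Lemmas \ref{lem:short}--\ref{lem:long} of the Appendix. Lemma \ref{lem:short} gives the last assertion, and also case i) when $LT^2\le3$. Lemma \ref{lem:medium} gives the rest of case i). In case ii) we have $\kappa\ge5\ge\kappa_N$, so step sizes $h\le h_N$ fall under case i). Step sizes $h>h_N$ are covered by Lemma \ref{lem:long}.
\end{proof}

\subsection{Proof for probit regression}

\begin{proof}[Proof of Proposition \ref{prop:probit}]
Let $F=-\log\Phi$. The standard bounds on Mills' ratio show that $0<F''<1$ and that $F'(t)-\min\{t,0\}$ is bounded. Hence $\nabla U-\nabla W$ is bounded, so $W$ is a scaling limit. Moreover,
\[
A\preceq\nabla^2U\preceq B:=A+2\zeta\zeta^\top=\begin{pmatrix}3&2\\2&6\end{pmatrix}.
\]
The eigenvalues of $B$ are $2$ and $7$, with eigenvectors $(2,-1)$ and $(1,2)$. The function $W$ is the quadratic form with Hessian $A$ on $\{\langle\zeta,x\rangle\ge0\}$, and the one with Hessian $B$ on $\{\langle\zeta,x\rangle\le0\}$. We choose $\xi$ so that one iterate lands exactly on the line between these half-planes. All limits below are as $h\to0$.

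Let $\theta_1=\theta(1)\sim h$ and $\theta_4=\theta(4)\sim2h$, as in \eqref{eq:harm}. Put $n=\lfloor\pi/(2\theta_1)\rfloor$ and $c=\cos n\theta_1\in[0,\theta_1]$. Since $\cos n\theta_4\to-1$, we may define
\[
\xi=(1,\beta),\qquad\beta=-\frac{c}{\cos n\theta_4}=c+o(h).
\]
For the Hessian $A$, the orbit of $(\xi,0)$ has positions $x_k=(\cos k\theta_1,\beta\cos k\theta_4)$. Thus $\langle\zeta,x_n\rangle=0$, while for $k<n$,
\[
\langle\zeta,x_k\rangle\ge\cos\bigl((n-1)\theta_1\bigr)-|\beta|=h+o(h)>0 .
\]
This is therefore also the orbit for $W$ up to step $n$. By \eqref{eq:harm}, $x_n\to0$ and $p_n\to(-1,0)$.

Continue from $(x_n,p_n)$ with the Hessian $B$. By convergence of the leapfrog scheme, $x_{n+j}-y(jh)\to0$ and $\delta_{n+j}/h-y'(jh)\to0$, uniformly for $jh\le1$, where
\[
y(t)=-\frac25\,\frac{\sin\sqrt2\,t}{\sqrt2}\,(2,-1)-\frac15\,\frac{\sin\sqrt7\,t}{\sqrt7}\,(1,2).
\]
Since $\sqrt7<\pi$, we have $\langle\zeta,y(t)\rangle<0$ on $(0,1]$. Also $\langle\zeta,y'(0)\rangle=-1$. Using the increments $\delta_{n+j}$ for small $jh$, and the positions otherwise, we find that $\langle\zeta,x_{n+j}\rangle<0$ for $0<jh\le1$, once $h$ is small. The continuation is therefore again the orbit for $W$.

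If $2\le Nh\le5/2$ and $h$ is small, then $t=(N-n)h=Nh-\pi/2+o(1)$ lies in $[2/5,1]$. Every segment $[x_k,x_{k+1}]$, $k<N$, lies in one of the two closed half-planes, so every $D_k$ vanishes. Finally,
\[
|By(t)|^2=\tfrac85\sin^2\sqrt2\,t+\tfrac75\sin^2\sqrt7\,t\ge\tfrac{21}{20}.
\]
Indeed, $\sqrt7\,t\in[\pi/3,2\pi/3]$ for $t\in[2/5,3/4]$, and $\sqrt2\,t\in[\pi/3,2\pi/3]$ for $t\in[3/4,1]$. Since $|A\xi|\to1$, \eqref{eq:energy} gives, uniformly in these $N$,
\[
\cE^W_{h,N}(\xi)=\frac{h^2}{8}\bigl(|Bx_N|^2-|A\xi|^2\bigr)\ge\frac{h^2}{8}\Bigl(\frac1{20}-o(1)\Bigr)>0 .\qedhere
\]
\end{proof}

\subsection{Proof for HMC with a random step size}

\begin{proof}[Proof of Proposition \ref{prop:jitter}]
If $g_0=\nabla U(x)=0$, then $\cE_{h,N}(x)=0$ and there is nothing to prove, so assume $g_0\ne0$. Put $\varepsilon=h^2/2\le\varepsilon_1:=h_+^2/2$. The constants implied by $O(\cdot)$ depend only on $N$ and $L$. For $t>0$, let
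\[
Q(t)=t^{-1}\langle g_0,\,g_0-\nabla U(x-tg_0)\rangle\in\bigl[m|g_0|^2,\,L|g_0|^2\bigr].
\]
Let $y_k=x-k^2\varepsilon g_0$. By \eqref{eq:pos} and \eqref{eq:close}, $g_k-g_0=O(\varepsilon|g_0|)$ and
\[
x_k-y_k=-2\varepsilon\sum_{j=1}^{k-1}(k-j)(g_j-g_0)=O(\varepsilon^2|g_0|).
\]
Consequently $\langle g_0,g_k-g_0\rangle=-k^2\varepsilon Q(k^2\varepsilon)+O(\varepsilon^2|g_0|^2)$ for $1\le k\le N$. We also have $p_N=-h(\frac12g_0+g_1+\dots+g_{N-1}+\frac12g_N)$. Up to errors $O(\varepsilon^3|g_0|^2)$, it follows that
\begin{align*}
U(y_N)-U(x)&=-N^2\varepsilon|g_0|^2+\varepsilon^2\int_0^{N^2}sQ(s\varepsilon)\,ds,\\
U(x_N)-U(y_N)&=2\varepsilon^2\sum_{k=1}^{N-1}(N-k)k^2Q(k^2\varepsilon),\\
\tfrac12|p_N|^2&=N^2\varepsilon|g_0|^2-2N\varepsilon^2\sum_{k=1}^{N-1}k^2Q(k^2\varepsilon)-N^3\varepsilon^2Q(N^2\varepsilon).
\end{align*}
Adding the three lines gives
\begin{equation}\label{eq:expand}
\frac{\cE_{h,N}(x)}{\varepsilon^2}=\int_0^{N^2}sQ(s\varepsilon)\,ds-2\sum_{k=1}^{N-1}k^3Q(k^2\varepsilon)-N^3Q(N^2\varepsilon)+O(\varepsilon|g_0|^2).
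\end{equation}
The total weight given to $Q$ is $N^4/2-N^2(N-1)^2/2-N^3=-N^2/2$.

We integrate \eqref{eq:expand} over $[\varepsilon_0,\varepsilon_1]$ against the dilation-invariant measure $d\varepsilon/\varepsilon$. For every $s>0$,
\[
\Bigl|\int_{\varepsilon_0}^{\varepsilon_1}Q(s\varepsilon)\frac{d\varepsilon}{\varepsilon}-\int_{\varepsilon_0}^{\varepsilon_1}Q(\varepsilon)\frac{d\varepsilon}{\varepsilon}\Bigr|\le L|g_0|^2\,|\log s| .
\]
Hence there is a constant $C$, independent of $x$ and $\varepsilon_0$, such that
\[
\int_{\varepsilon_0}^{\varepsilon_1}\frac{\cE_{h,N}(x)}{\varepsilon^3|g_0|^2}\,d\varepsilon\le C-\frac{mN^2}{2}\log\frac{\varepsilon_1}{\varepsilon_0}.
\]
Fix $\varepsilon_0$ so that the right-hand side is at most $-1$. By \eqref{eq:expand}, the integrand is bounded in absolute value by a constant $C'$ that does not depend on $x$. It must therefore be at most $-1/(2\varepsilon_1)$ on a set of Lebesgue measure at least $1/(2C')$. Since $d\varepsilon=h\,dh$, the proposition holds with $h_-=\sqrt{2\varepsilon_0}$, $c=\varepsilon_0^3/(2\varepsilon_1)$ and $\eta=1/(2C'h_+)$.
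\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Potentials with a positive energy error at rest}

Here we prove the lemmas behind Proposition \ref{prop:profile}. Throughout, $d=1$ and $m<L$. The first lemma places the largest curvature at the beginning of each step. Piecewise quadratic interpolants of this type are familiar from the worst-case analysis of optimisation methods \cite{THG}.

\begin{lemma}\label{lem:interp}
Suppose that the numbers $x_0>\dots>x_N$ and $g_0,\dots,g_N$ satisfy \eqref{eq:rest} and
\[
g_{k+1}-g_k=\bigl(m+(L-m)s_k\bigr)\delta_k,\qquad s_k\in[0,1],
\]
for $k<N$. Then there is $W\in\cW(m,L)$ for which the orbit of $(x_0,0)$ has positions $x_k$ and gradients $g_k$, and
\[
D_k=\tfrac12(L-m)s_k(1-s_k)\delta_k^2 .
\]
\end{lemma}

\begin{proof}
Set $W''=L$ at the points $x_k+s\delta_k$ with $0\le s<s_k$ and $k<N$, and $W''=m$ elsewhere. Fix $W'(x_0)=g_0$. Then $W'(x_k)=g_k$ for all $k$, and \eqref{eq:rest} identifies the orbit. The formula for $D_k$ follows from \eqref{eq:D}.
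\end{proof}

\begin{lemma}\label{lem:short}
Let $2\le N_0\le N_1$, $\kappa\ge\kappa_{N_0}$ and $L(N_1h)^2\le3$. There is $W\in\cW(m,L)$ with $\cE^W_{h,N}(0)>0$ for all $N_0\le N\le N_1$.
\end{lemma}

\begin{proof}
Take $s_k=k/(2k+1)$, and let
\[
c_k=(2k+1)\bigl(m+(L-m)s_k\bigr)=Lk+m(k+1).
\]
Starting from $x_0=0$ and $g_0=1$, define recursively
\[
(2k+1)a_k=\frac{h^2}{2}(g_0+2g_1+\dots+2g_k),\qquad\delta_k=-(2k+1)a_k,\qquad g_{k+1}=g_k-c_ka_k .
\]
Put $a_{-1}=a_0$ and $b_k=a_k-a_{k+1}$, so that $b_{-1}=0$. Then $h^2g_k=(2k+1)a_k-(2k-1)a_{k-1}$ for $k\ge0$. Taking the sum and the difference of two consecutive identities,
\begin{align}
h^2(g_k+g_{k+1})&=4a_k-(2k+3)b_k-(2k-1)b_{k-1},\label{eq:sum}\\
h^2c_ka_k&=(2k+3)b_k-(2k-1)b_{k-1}.\label{eq:diff}
\end{align}

We first check that the positions decrease. Multiplying \eqref{eq:diff} by $2k+1$ and summing gives
\[
(2k+1)(2k+3)b_k=h^2\sum_{j=0}^k(2j+1)c_ja_j .
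\]
We have $m\le c_j/(2j+1)\le L$ and $\sum_{j\le k}(2j+1)^2=(k+1)(2k+1)(2k+3)/3$. So, as long as $a_0\ge\dots\ge a_k>0$,
\begin{equation}\label{eq:b}
\tfrac13h^2m(k+1)a_k\le b_k\le\tfrac13h^2L(k+1)a_0 .
\end{equation}
By induction, for all $k\le N_1-1$ the bound \eqref{eq:b} holds and
\begin{equation}\label{eq:a}
0\le a_0-a_k\le\tfrac16h^2Lk(k+1)a_0<\tfrac12a_0 .
\end{equation}
In particular $\delta_k<0$ for these $k$. Lemma \ref{lem:interp}, applied with $N_1$ steps, provides $W$ with $D_k=\frac12(L-m)k(k+1)a_k^2$.

Now fix $N_0\le N\le N_1$. We have $g_{k+1}^2-g_k^2=-c_ka_k(g_k+g_{k+1})$ and $(L-m)k(k+1)-c_k=w_k$, with $w_k$ as in \eqref{eq:w}. Thus \eqref{eq:energy} and \eqref{eq:sum} give
\begin{equation}\label{eq:8E}
8\,\cE^W_{h,N}(0)=4\sum_{k=0}^{N-1}w_ka_k^2+\sum_{k=0}^{N-1}c_ka_k\bigl[(2k+3)b_k+(2k-1)b_{k-1}\bigr].
\end{equation}
Since $\kappa\ge\kappa_{N_0}\ge\kappa_N$, \eqref{eq:S} gives $S_N\ge0$. Also $S_{k+1}\ge-m(k+1)^2$ by \eqref{eq:w}. Summation by parts yields
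\[
\sum_{k=0}^{N-1}w_ka_k^2=S_Na_{N-1}^2+\sum_{k=0}^{N-2}S_{k+1}(a_k^2-a_{k+1}^2)\ge-m\sum_{k=0}^{N-2}(k+1)^2(a_k^2-a_{k+1}^2).
\]
In the second sum of \eqref{eq:8E}, collect the coefficient of each $b_k$ and use $c_k\ge m(2k+1)$. That sum is then at least
\[
m\sum_{k=0}^{N-2}(2k+1)(2k+3)(a_k^2-a_{k+1}^2)+(2N+1)c_{N-1}a_{N-1}b_{N-1}.
\]
Because $(2k+1)(2k+3)=4(k+1)^2-1$, we obtain
\[
8\,\cE^W_{h,N}(0)\ge-m(a_0^2-a_{N-1}^2)+(2N+1)c_{N-1}a_{N-1}b_{N-1}.
\]
By \eqref{eq:a}, $a_0^2-a_{N-1}^2\le h^2LN(N-1)a_0^2/3$. By \eqref{eq:b}, $b_{N-1}\ge h^2mNa_{N-1}/3$. With $c_{N-1}\ge L(N-1)$, these give
\[
8\,\cE^W_{h,N}(0)\ge\frac{h^2mLN(N-1)}{3}\bigl[(2N+1)a_{N-1}^2-a_0^2\bigr].
\]
This is positive, since $a_{N-1}>a_0/2$ and $2N+1\ge5$.
\end{proof}

\begin{lemma}\label{lem:medium}
Let $N\ge2$, $\kappa\ge\kappa_N$, $LT^2\ge3$ and $h\le h_N$. There is $W\in\cW(m,L)$ with $\cE^W_{h,N}(1)>0$.
\end{lemma}

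\begin{proof}
Increasing $m$ shrinks $\cW(m,L)$, so we may assume that $\kappa=\kappa_N\le5$. Put $\sigma=(L+m)/2$. Then
\[
\sigma\ge\frac{3L}{5},\qquad\frac{L-m}{\sigma}=\frac{6N}{2N^2+1}.
\]
Let $\theta=\theta(\sigma)$ and $\varphi=N\theta$. Since $h\le h_N$ and $\sigma<L$, we have $\varphi<\pi$. Since $\theta\ge h\sqrt\sigma$, we have $\varphi^2\ge\sigma T^2\ge9/5$.

Apply Lemma \ref{lem:interp} with $x_k=\cos k\theta$, $g_k=\sigma x_k$ and $s_k=1/2$. With $t_k=(2k+1)/(2N)$, we have $\delta_k^2=h^2\sigma\sin^2(t_k\varphi)$. By \eqref{eq:energy},
\begin{equation}\label{eq:med}
\cE^W_{h,N}(1)=\frac{h^2\sigma^2\sin^2\varphi}{8}\Bigl[\frac{6N}{2N^2+1}\sum_{k=0}^{N-1}\frac{\sin^2(t_k\varphi)}{\sin^2\varphi}-1\Bigr].
\end{equation}
For $0<t<1$, Euler's product formula gives
\[
\frac{\sin t\varphi}{t\sin\varphi}=\prod_{j\ge1}\Bigl(1+\frac{(1-t^2)\varphi^2}{j^2\pi^2-\varphi^2}\Bigr)\ge1+\frac{(1-t^2)\varphi^2}{6}.
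\]
Moreover,
\[
\sum_{k<N}t_k^2=\frac{4N^2-1}{12N},\qquad\sum_{k<N}t_k^4=\frac{12N^2-7}{20N^2}\sum_{k<N}t_k^2\le\frac35\sum_{k<N}t_k^2 .
\]
The sum in \eqref{eq:med} is thus at least $(1+2\varphi^2/15)\sum_kt_k^2$. The bracket is therefore at least
\[
\frac{4N^2-1}{4N^2+2}\Bigl(1+\frac{2\varphi^2}{15}\Bigr)-1\ge\frac56\cdot\frac{31}{25}-1=\frac1{30}.\qedhere
\]
\end{proof}

The last lemma perturbs a resonant Gaussian orbit. Such resonances, and their description by Chebyshev polynomials, are used in a different way in \cite{LST}.

\begin{lemma}\label{lem:long}
Let $N\ge2$, $\kappa>4$ and $h>h_N$. There are $W\in\cW(m,L)$ and $\xi$ with $\cE^W_{h,N}(\xi)>0$.
\end{lemma}

\begin{proof}
If $Lh^2>4$, take $W(x)=Lx^2/2$ and $\xi=1$. Then $x_k=(-1)^k\cosh k\lambda$, where $\cosh\lambda=Lh^2/2-1>1$. Every $D_k$ vanishes and $|g_N|>|g_0|$, so \eqref{eq:energy} is positive.

Now let $Lh^2\le4$. The assumption $h>h_N$ means that $N\theta(L)>\pi$. Let $j\pi$ be the largest multiple of $\pi$ that is strictly less than $N\theta(L)$. Then $j\ge1$ and $N\theta(L)\le2j\pi$. Convexity of $\arcsin$ on $[0,1]$ gives $\theta(m)\le\theta(L)/\sqrt\kappa<\theta(L)/2$, so $N\theta(m)<j\pi$. Hence $N\theta(\sigma)=j\pi$ for some $\sigma\in(m,L)$. The orbit \eqref{eq:harm} for this $\sigma$ ends at $x_N=\pm1$, $p_N=0$.

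Choose $\chi\in C_c^\infty(\R)$ that equals $(x-x_k)^2/2$ near each of the finitely many points $x_k$. For small $\epsilon>0$, the function
\[
W(x)=\tfrac12\sigma x^2+\epsilon\chi(x)
\]
belongs to $\cW(m,L)$. Its values and first derivatives at the points $x_k$ are those of $\sigma x^2/2$. The orbit of $(1,0)$ is therefore unchanged, and $\cE^W_{h,N}(1)=0$.

Since $W''(x_k)=\sigma+\epsilon$ for every $k$, the linearisation along this orbit is the leapfrog scheme with curvature $\sigma+\epsilon$. Thus $\partial x_N/\partial x_0=\cos N\theta(\sigma+\epsilon)$. Using $p_N=0$, we obtain
\[
\frac{d}{dx}\cE^W_{h,N}(1)=\sigma\bigl(x_N\cos N\theta(\sigma+\epsilon)-1\bigr).
\]
For small $\epsilon>0$, the angle $N\theta(\sigma+\epsilon)$ is not a multiple of $\pi$, so this derivative is negative. Any $\xi$ slightly smaller than $1$ has $\cE^W_{h,N}(\xi)>0$.
\end{proof}

\end{document}
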